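\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

\title{\bf Automorphisms of graphons and Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Aut{{\rm Aut}}
\def\E{{\sf E}}
\def\N{\mathbb{N}}
\def\phi{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\medskip\noindent{\bf Proof. }}{\hfill$\square$\medskip}
\newenvironment{proof*}[1]{\medskip\noindent{\bf Proof of #1. }}{\hfill$\square$\medskip}

\begin{document}

\maketitle

\tableofcontents

\medskip

\begin{abstract}
We give short proofs of two theorems of Lov\'asz and Szegedy: the
automorphism group of a pure graphon is compact, and two $k$-tuples
of points lie in the same orbit exactly when their restricted
homomorphism densities agree. Both are obtained by viewing an
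automorphism as an orthogonal map of a Hilbert space. For the second,
this map is read off from inner products that count paths with three
and four edges.
\end{abstract}

\section{Introduction}

A graphon, the limit of a sequence of dense graphs, has many
representations, and its symmetries become meaningful only after a
good one is chosen. Lov\'asz and Szegedy \cite{LS} showed that the
pure representation is suitable. They proved that its automorphism
group is compact, and that restricted homomorphism densities determine
the orbits of this group on $k$-tuples, even when the tuples come from
two different graphons (Theorems 10, 22 and 23 of \cite{LS}). The aim
of this note is to prove these results by a simpler method (Theorems
\ref{THM:COMPACT}, \ref{THM:ORBITS} and \ref{THM:TWO}).

The only earlier proof of the orbit theorem that we know of is the one
in \cite{LS}. It passes from simple graphs to multigraphs by means of
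uniformly convergent eigenfunction expansions, which rest on the
compactness of an auxiliary completion of the graphon. It then couples
two random sequences one point at a time, builds an isometry, and
recovers the graphon as a limit of quotients of quantum graph
densities. The case $k=0$ is essentially the uniqueness theorem of
Borgs, Chayes and Lov\'asz \cite{BCL}, for which other proofs are
given in \cite{DJ,Jan}.

Our proof of the orbit theorem needs no eigenfunctions, multigraphs,
completion or recursive coupling, and it does not assume the case
$k=0$. We regard the rows $w_x=W(x,.)$ of a graphon as vectors in
$L^2$, acted on by the integral operator $T$ of $W$. An isomorphism of
graphons is then the same as an orthogonal map that respects $T$ and
the distribution of the rows (Lemma \ref{LEM:LINEAR}). Compactness
follows at once. To find such a map between two graphons, we compare
the inner products $\langle w_x,Tw_y\rangle$ and $\langle
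Tw_x,Tw_y\rangle$ on random points. Their mixed moments are densities
of {\it simple} graphs, diagonal entries included. The second kind of
inner product defines the map, and the first shows that it takes rows
to rows.

Several ingredients have been used before. Random anchor points,
moments and subdivided edges all appear in \cite{BCL} and \cite{LS}.
Choosing two equidistributed sequences with the same matrix is the
idea of Vershik's proof \cite{Ver} of Gromov's reconstruction theorem
for metric measure spaces \cite{Gro}. Lei \cite{Lei} showed that a
distribution on a Hilbert space is determined, up to an orthogonal
map, by the law of its random Gram matrix, and obtained a related
classification of trace class graphons from a theorem of Kallenberg.
The distribution of the rows is studied in \cite{LStop} and
\cite[Section 9]{Jan}. Lemma \ref{LEM:LINEAR} is a coordinate-free
relative of the spectral description of the group in \cite[Section
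4.4]{LS}, and a compactness theorem for symmetry groups of measurable
functions goes back to Vershik and Hab\"ock \cite{VH}. None of these
results is assumed below. What we add is the use of the two inner
products together with Lemma \ref{LEM:LINEAR}, which makes the other
steps unnecessary.

\section{Preliminaries}

\subsection{Graphons and densities}

Let $(J,\pi)$ be a standard probability space, and let $W:~J\times
J\to[0,1]$ be symmetric and measurable, with every row $w_x=W(x,.)$
measurable. The pair $(J,W)$ is called a {\it graphon}. If $F$ is a
graph in which $k\ge0$ nodes are labeled $1,\dots,k$, and $a\in J^k$,
then the {\it restricted homomorphism density} is
\[
t_a(F,W)=\int\prod_{uv\in E(F)}W(x_u,x_v)\prod_{v\text{ unlabeled}}d\pi(x_v),
\qquad\text{where } x_i=a_i\ \ (i\le k).
\]
We write $\mathcal{G}_k^0$ for the set of simple $k$-labeled graphs in
which no two labeled nodes are adjacent.

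The graphon is {\it pure} if $r_W(x,y)=\|w_x-w_y\|_1$ is a complete
metric on $J$ in which all nonempty open sets have positive measure.
Since
\[
\|w_x-w_y\|_2^2\le r_W(x,y)\le\|w_x-w_y\|_2,
\]
we may work with the $L^2$-distance instead. Thus, for a pure graphon,
$x\mapsto w_x$ is a homeomorphism of $J$ onto a closed subset of the
real separable Hilbert space $L^2(J)$. The balls of $J$ are
measurable, and countably many of them separate points. As $J$ is
standard, $\pi$ is therefore a Borel measure on the Polish space $J$,
up to completion. Let $\mu$ be the distribution of $w_x$ when $x$ has
distribution $\pi$. Purity says that
\begin{equation}\label{EQ:SUPP}
x\mapsto w_x\quad\text{identifies}\quad (J,\pi)\quad\text{with}\quad
({\rm supp}\,\mu,\ \mu).
\end{equation}
From now on $(J,W)$ and $(J',W')$ are pure graphons, and objects
belonging to the second one carry a prime.

\subsection{The space spanned by the rows}

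The formula
\[
(Tf)(x)=\langle w_x,f\rangle
\]
defines a self-adjoint Hilbert--Schmidt operator on $L^2(J)$, and it
gives a continuous representative of $Tf$. Put $H=(\ker T)^\perp$.

\begin{lemma}\label{LEM:SPAN}
If $D$ is dense in $J$, then each of the families $\{w_x:~x\in D\}$
and $\{Tw_x:~x\in D\}$ has closed linear span $H$.
\end{lemma}

\begin{proof}
Since $\pi$ has full support, the continuous function $x\mapsto\langle
w_x,f\rangle$ vanishes on $D$ if and only if it vanishes almost
everywhere. So the orthogonal complement of the first family is $\ker
T$. As $\langle Tw_x,f\rangle=\langle w_x,Tf\rangle$, that of the
second is $\ker T^2$. This equals $\ker T$, because
$\|Tf\|_2^2=\langle T^2f,f\rangle$.
\end{proof}

In particular, $\mu$ is a measure on $H$, and $TH$ is a dense subspace
of $H$.

\subsection{Random sequences}

Let $\pi$ be a Borel probability measure on a Polish space. A sequence
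$(x_i)$ is {\it equidistributed} if $\frac1n\sum_{i\le n}g(x_i)\to\int
g\,d\pi$ for every bounded continuous function $g$. This property is
not affected by changing finitely many terms, and if $\pi$ has full
support, then it implies that the sequence is dense. We use three
textbook facts.

\smallskip

(A) A Borel probability measure on $[0,1]^I$, where $I$ is countable,
is determined by its mixed moments (by the Stone--Weierstrass
theorem).

\smallskip

(B) A sequence of independent samples from $\pi$ is almost surely
equidistributed (the strong law of large numbers, in the form of
\cite[Theorem 11.4.1]{Dud}).

\smallskip

(C) For a Borel probability measure on a Polish space, the measure of
a measurable set is the supremum of the measures of its compact
subsets \cite[Theorem 7.1.4]{Dud}.

\section{Compactness of the group}

\subsection{Isomorphisms as orthogonal maps}

For $(J',W')=(J,W)$, the next definition is the one in \cite{LS}.

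\begin{definition}\label{DEF:ISO}
An {\it isomorphism} from $(J,W)$ to $(J',W')$ is a bijection
$\phi:~J\to J'$, measure preserving in both directions, such that
$w'_{\phi(x)}\circ\phi=w_x$ in $L^2(J)$ for {\it every} $x\in J$. The
isomorphisms from $(J,W)$ to itself form the group $\Aut(J,W)$.
\end{definition}

Let us call a linear isometry $U$ of $H$ onto $H'$ a {\it congruence}
if $UT=T'U$ on $H$ and $U$ carries $\mu$ to $\mu'$.

\begin{lemma}\label{LEM:LINEAR}
For every congruence $U$ there is an isomorphism $\phi$, and for every
isomorphism $\phi$ there is a congruence $U$, such that
\begin{equation}\label{EQ:UPHI}
Uw_x=w'_{\phi(x)}\qquad\text{for all }x\in J.
\end{equation}
\end{lemma}

\begin{proof}
Whenever a linear isometry $U:~H\to H'$ and a map $\phi$ satisfy
\eqref{EQ:UPHI}, we have, for all $f\in H$ and $x\in J$,
\begin{equation}\label{EQ:EVAL}
(T'Uf)(\phi(x))=\langle Uw_x,Uf\rangle=\langle w_x,f\rangle=(Tf)(x).
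\end{equation}

Let $U$ be a congruence. It maps the support of $\mu$ onto the support
of $\mu'$, so by \eqref{EQ:SUPP}, equation \eqref{EQ:UPHI} defines a
measure preserving homeomorphism $\phi$ of $J$ onto $J'$. Since
$T'U=UT$, equation \eqref{EQ:EVAL} says that $(Ug)\circ\phi=g$ in
$L^2(J)$ for every $g\in TH$. Both sides are continuous in $g$, so
this holds for every $g\in H$. Taking $g=w_x$ gives
$w'_{\phi(x)}\circ\phi=w_x$.

Conversely, let $\phi$ be an isomorphism. The linear isometry
$f\mapsto f\circ\phi^{-1}$ takes $w_x$ to $w'_{\phi(x)}$. Hence it
restricts to a map $U$ of $H$ onto $H'$ that carries $\mu$ to $\mu'$,
and \eqref{EQ:EVAL} gives $T'Uf=(Tf)\circ\phi^{-1}=UTf$.
\end{proof}

\subsection{Compactness}

The {\it $2$-neighborhood distance} on $J$ is
$\overline{r}_W(x,y)=\|Tw_x-Tw_y\|_1$. It is a metric, since $T$ is
injective on $H$, and automorphisms preserve it. The topology of
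$\Aut(J,W)$ is given by the metric
\[
d(\sigma,\tau)=\sup_{x\in J}\,\overline{r}_W(\sigma(x),\tau(x)).
\]
(In \cite{LS} the supremum is taken over the
$\overline{r}_W$-completion of $J$, which gives the same number.)

\begin{theorem}\label{THM:COMPACT}
For every pure graphon $(J,W)$, the group $\Aut(J,W)$ is compact.
\end{theorem}

\begin{proof}
Let $\phi_1,\phi_2,\dots$ be automorphisms, with congruences
$U_1,U_2,\dots$. The operator $T$ is compact and self-adjoint, so $H$
is the orthogonal sum of countably many finite dimensional eigenspaces
of $T$. Each $U_n$ commutes with $T$, and so it acts on each
eigenspace as an orthogonal map. Passing to a diagonal subsequence, we
may assume that these maps converge on every eigenspace. The direct
sum $U$ of the limits is a linear isometry of $H$ onto itself that
commutes with $T$, and $U_nf\to Uf$ for all $f\in H$. For bounded
continuous $g$, dominated convergence gives
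\[
\int g\circ U\,d\mu=\lim_{n\to\infty}\int g\circ U_n\,d\mu=\int g\,d\mu.
\]
So $U$ is a congruence. Let $\phi$ be the automorphism given by Lemma
\ref{LEM:LINEAR}. Then
\[
d(\phi_n,\phi)=\sup_x\|T(U_n-U)w_x\|_1\le\sup_x\|(U_n-U)Tw_x\|_2.
\]
The vectors $Tw_x$ lie in a compact subset of $H$, and pointwise
convergence of isometries is uniform on compact sets. Hence
$d(\phi_n,\phi)\to0$.
\end{proof}

\section{Orbits of the group}

\subsection{Densities determine the orbits}

\begin{theorem}\label{THM:ORBITS}
Let $(J,W)$ be a pure graphon. Two tuples $a,b\in J^k$ are in the same
orbit of $\Aut(J,W)$ if and only if $t_a(F,W)=t_b(F,W)$ for all
$F\in\mathcal{G}_k^0$.
\end{theorem}

This is a special case of the following statement about two graphons.

\begin{theorem}\label{THM:TWO}
Let $(J,W)$ and $(J',W')$ be pure graphons, let $k\ge0$, and let $a\in
J^k$, $a'\in(J')^k$. There is an isomorphism $\phi:~J\to J'$ with
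$\phi(a_i)=a'_i$ for $i=1,\dots,k$ if and only if
\begin{equation}\label{EQ:SAME}
t_a(F,W)=t_{a'}(F,W')\qquad\text{for all }F\in\mathcal{G}_k^0.
\end{equation}
\end{theorem}

The proof uses the two continuous functions $J\times J\to[0,1]$
\begin{align*}
p_3(x,y)&=\langle w_x,Tw_y\rangle=\int W(x,u)W(u,v)W(v,y)\,du\,dv,\\
p_4(x,y)&=\langle Tw_x,Tw_y\rangle=\int W(x,u)W(u,v)W(v,z)W(z,y)\,du\,dv\,dz.
\end{align*}

\begin{lemma}\label{LEM:SAMPLE}
If \eqref{EQ:SAME} holds, then there are equidistributed sequences
$(x_i)$ in $J$ and $(x'_i)$ in $J'$, starting with $a$ and $a'$
respectively, such that
\[
p_\ell(x_i,x_j)=p'_\ell(x'_i,x'_j)\qquad(\ell=3,4;\ \ i,j\in\N).
\]
\end{lemma}

\begin{proof}
Let $X=(X_1,X_2,\dots)$ consist of $a_1,\dots,a_k$ followed by
independent samples from $\pi$. Define a continuous map
\[
\Gamma:~J^\N\to[0,1]^{\{3,4\}\times\N\times\N},\qquad
\Gamma(x)=\bigl(p_\ell(x_i,x_j)\bigr)_{\ell,i,j},
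\]
and define $X'$ and $\Gamma'$ in the same way. A mixed moment of
$\Gamma(X)$ has the form
\[
\E\prod_{s=1}^m p_{\ell_s}(X_{i_s},X_{j_s}),
\]
with repeated factors allowed. Choose $n\ge k$ at least as large as
all $i_s$ and $j_s$. Take isolated nodes $1,\dots,n$, and label the
first $k$. For each $s$, join $i_s$ to $j_s$ by a path with $\ell_s$
edges whose inner nodes are new; if $i_s=j_s$, this attaches a cycle
of length $\ell_s$. Since $\ell_s\ge3$, the resulting graph $F$ is in
$\mathcal{G}_k^0$, and by Fubini's theorem the moment equals
$t_a(F,W)$. By \eqref{EQ:SAME} and (A), the arrays $\Gamma(X)$ and
$\Gamma'(X')$ have the same distribution $\nu$.

By (B) and (C), there is a compact set $K\subseteq J^\N$, consisting
of equidistributed sequences that start with $a$, which contains $X$
with probability greater than $1/2$. Choose $K'$ similarly. The
compact sets $\Gamma(K)$ and $\Gamma'(K')$ both have $\nu$-measure
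greater than $1/2$, so they intersect.
\end{proof}

\begin{proof*}{Theorem \ref{THM:TWO}}
Suppose that $\phi$ exists, and substitute $\phi(x_v)$ for each
integration variable in $t_{a'}(F,W')$. Every edge of $F$ has an
unlabeled endpoint, so by Definition \ref{DEF:ISO} each factor becomes
the corresponding factor of $t_a(F,W)$ almost everywhere. This proves
\eqref{EQ:SAME}.

Conversely, assume \eqref{EQ:SAME}, take the sequences of Lemma
\ref{LEM:SAMPLE}, and put $f_i=w_{x_i}$ and $f'_i=w'_{x'_i}$. Both
sequences are dense, so Lemma \ref{LEM:SPAN} applies to them. The
equations for $\ell=4$ say that $(Tf_i)$ and $(T'f'_i)$ have the same
Gram matrix. Hence there is a linear isometry $U$ of $H$ onto $H'$
with
\[
UTf_i=T'f'_i\qquad(i\in\N).
\]
The equations for $\ell=3$ now give
\[
\langle Uf_i,T'f'_j\rangle=\langle f_i,Tf_j\rangle
=\langle f'_i,T'f'_j\rangle\qquad(i,j\in\N).
\]
The vectors $T'f'_j$ have closed span $H'$, so
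\[
Uf_i=f'_i\qquad(i\in\N).
\]
Thus $UT$ and $T'U$ agree on every $f_i$, and hence on $H$.
Furthermore, for every bounded continuous function $g$ on $H'$,
equidistribution gives
\[
\int g\circ U\,d\mu=\lim_{n\to\infty}\frac1n\sum_{i\le n}g(Uf_i)
=\lim_{n\to\infty}\frac1n\sum_{i\le n}g(f'_i)=\int g\,d\mu'.
\]
So $U$ is a congruence. The isomorphism $\phi$ given by Lemma
\ref{LEM:LINEAR} satisfies $w'_{\phi(x_i)}=Uf_i=w'_{x'_i}$, that is,
$\phi(x_i)=x'_i$. For $i\le k$ this reads $\phi(a_i)=a'_i$.
\end{proof*}

\subsection{Other classes of test graphs}

\begin{remark}
The construction of $\phi$ used \eqref{EQ:SAME} only for graphs
obtained from multigraphs, loops allowed, by replacing each edge with
a path of length $3$ or $4$. The first paragraph of the proof, on the
other hand, works for all loopless multigraphs with nonadjacent
labeled nodes. So the passage from simple graphs to multigraphs, which
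is a step of the proofs in \cite{BCL} and \cite{LS}, is here a
consequence of the theorem.
\end{remark}

\begin{remark}
Theorem 23 of \cite{LS} is phrased with all simple $k$-labeled graphs,
and asks only for a measure preserving bijection that takes $a$ to
$a'$ and preserves the graphon almost everywhere. Theorem
\ref{THM:TWO} produces such a bijection from a weaker hypothesis. The
easy direction needs more care in that phrasing. For $W(x,y)=xy$ on
$[0,1]$, swapping $0$ and $1$ preserves $W$ almost everywhere,
although these two points have different degrees. Since an edge $ij$
between labeled nodes just multiplies $t_a(F,W)$ by $W(a_i,a_j)$,
Theorem \ref{THM:TWO} gives the exact statement: the densities of all
simple $k$-labeled graphs agree if and only if some isomorphism takes
$a$ to $a'$ and $W(a_i,a_j)=W'(a'_i,a'_j)$ for all $i\ne j$.
\end{remark}

\end{document}
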